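\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}

\begin{document}
\title[Optimal uncertainty relations for degenerate rotations]{On the degenerate rotations: \\ The optimal uncertainty relations for angle and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncertainty relations (UR) for $L_z$ and $\varphi$ are studied inside a degenerate energy level. Every hydrogen state with principal quantum number $n$ is shown to obey $(\Delta\varphi)^2\geqslant(1+4s^2)^{-1}+s^2/n^2$, where $s=\Delta L_z/\hbar$, and also $\Delta\varphi\geqslant n^{-1/2}$. For the atom and for a particle on a sphere, the least $\Delta\varphi$ at given $s$ is then determined to leading order in the quantum number, uniformly over all possible $s$. It follows that: (i) the optimal UR of the circle, which is the strongest one available so far, ceases to be attainable, and a large $\Delta L_z$ forces a large $\Delta\varphi$, (ii) the bound $n^{-1/2}$ is asymptotically exact, and (iii) on a sphere the least value of $(\Delta\varphi)^2$ in the level $l$ is $\pi^2/4+(|a_1'|+o(1))(2\ln 2/l)^{2/3}$, where $a_1'$ is the first zero of the derivative of the Airy function.
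\end{abstract}
\maketitle

\section{Introduction}
A recent survey \cite{Dod} recalls the long discussion of the uncertainty relations (UR) for the angular momentum $L_z$ and the azimuthal angle $\varphi$. On a circle the least $\Delta\varphi$ compatible with a given $\Delta L_z$ is now known \cite{BMV,BKW}. Dumitru \cite{Dum} drew attention to another setting, the degenerate rotations. There the energy of a particle on a sphere, or of an atomic electron, is fixed while the magnetic quantum number is not. For the sphere he derived a Schwarz-type UR whose right-hand side may or may not vanish, and he indicated that the atom can be treated likewise. As far as we know, the optimal UR has not been found in either case.

In Sec.~2 we review what the known UR give for these systems and state the relations that replace them.

Sec.~3 contains the proofs. The components of a stationary state with different values of $L_z$ depend differently on the remaining coordinates, and this limits their interference in $\varphi$. An estimate of the effect gives closed-form UR for every level. A finer analysis, together with explicit trial states, gives the asymptotically optimal UR for all values of $\Delta L_z$.

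The consequences and the limits of the results are discussed in Sec.~4. Two overlap integrals and a property of Kepler orbits are derived in the appendices.

\section{Known $L_z-\varphi$ relations and their shortcomings for degenerate rotations}
As in \cite{Dum}, we take $\hat L_z=-i\hbar\,\partial/\partial\varphi$ and $\varphi\in[0,2\pi]$, with the ordinary standard deviations. We put $s=\Delta L_z/\hbar$ and consider the normalised states of two kinds of levels:

(i) $\mathcal{S}_l$, spanned by the spherical functions $Y_{lm}$ with a fixed $l\geqslant1$;

(ii) $\mathcal{H}_n$, spanned by the hydrogen functions $R_{nl}Y_{lm}$ with a fixed $n\geqslant2$.

\noindent The largest magnetic number is $m_*=l$ in the first case and $m_*=n-1$ in the second, so $0\leqslant s\leqslant m_*$. With $p(\varphi)$ the probability density of the angle, the known relations are
\begin{eqnarray}
s\,\Delta\varphi\geqslant\frac12\,|1-2\pi p(0)| \label{k1}\\
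(\Delta\varphi)^2\geqslant\frac{1}{1+4s^2} \label{k2}\\
(\Delta\varphi)^2\geqslant v(s) \label{k3}\\
\Delta\varphi\geqslant\frac{\pi}{2m_*+2} \label{k4}
\end{eqnarray}
Relation (\ref{k1}) goes back to Kraus \cite{Kra} (see also \cite{Fer}), and on $\mathcal{S}_l$ it is formula (58) of \cite{Dum}. Relation (\ref{k2}) follows from the UR for $e^{i\varphi}$ \cite{CN,Hol}. In (\ref{k3})
\begin{equation}\label{v}
v(s)=\inf\left\{\int_{-\pi}^{\pi}\varphi^2h^2\,d\varphi\;:\;\int_{-\pi}^{\pi}h^2\,d\varphi=1,\ \int_{-\pi}^{\pi}h'^2\,d\varphi\leqslant s^2\right\}
\end{equation}
with $h$ real and $2\pi$-periodic. This is the optimal curve of the circle, studied in \cite{BMV,Peg} and by Busch, Kiukas and Werner \cite{BKW}. Relation (\ref{k4}) is the bound for a finite range of $m$ \cite{LP,BHZW}.

For degenerate rotations these relations have the following shortcomings (\textbf{Shc}):
\begin{itemize}
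\item \textbf{Shc.1}: Since $p$ is continuous with mean $1/2\pi$, every state has a rotated copy for which the right-hand side of (\ref{k1}) vanishes.
\item \textbf{Shc.2}: Relations (\ref{k2}) and (\ref{k3}) do not depend on the level.
\item \textbf{Shc.3}: Relation (\ref{k4}) only counts the values of $m$, so it cannot distinguish the atom from the sphere.
\end{itemize}
Let $V(s)$ be the minimum of $(\Delta\varphi)^2$ over the states of the level with $\Delta L_z=\hbar s$. We write $V_l^S$ or $V_n^H$ when the level matters. Two questions (\textbf{Q}) arise:
\begin{itemize}
\item \textbf{Q.1}: What is the function $V(s)$?
\item \textbf{Q.2}: How small can $\Delta\varphi$ be in a given level?
\end{itemize}

The answers involve two more functions. The first is
\begin{equation}\label{E}
\fl \mathcal{E}(\sigma)=\inf\left\{\int_{\mathbb{R}}(F'^2+|x|F^2)\,dx\;:\;\int_{\mathbb{R}}F^2dx=1,\ \int_{\mathbb{R}}x^2F^2dx\leqslant\sigma^2\right\}
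\end{equation}
with $F$ real. We put $\mathcal{A}(\sigma)=\mathcal{E}(\sigma)-1/(4\sigma^2)$ and $\mathcal{A}(0)=0$. The second, for $0\leqslant\mu\leqslant1$, is
\begin{equation}\label{g}
g(\mu)=\frac{\pi^2}{3}+4\,\mathrm{Li}_2(-\beta)-4\mu\ln(1+\beta)\;,\qquad\beta=\sqrt{\frac{1-\mu}{1+\mu}}
\end{equation}
where $\mathrm{Li}_2$ is the dilogarithm.

As regards \textbf{Q.1}, we prove for all $n$ and $l$ that
\begin{eqnarray}
V_n^H(s)\geqslant\frac{1}{1+4s^2}+\frac{s^2}{n^2} \label{RH}\\
V_l^S(s)\geqslant\frac{\pi^2}{4}+\frac{1}{4(1+s^2)}+\frac{s^2}{4(l+1)^2} \label{RS}
\end{eqnarray}
For $n\to\infty$ and $l\to\infty$, uniformly in $0\leqslant s\leqslant m_*$, we prove that
\begin{eqnarray}
\fl V_n^H(s)=(1+o(1))\left[v(s)+g(s/n)\right] \label{AH}\\
\fl V_l^S(s)-\frac{\pi^2}{4}=(1+o(1))\left[\frac14\,v(s/2)+\frac{\mathcal{A}(s/b)}{b^2}+\frac{\pi^2s^2}{12\,l^2}\right],\qquad b=\left(\frac{l}{2\ln2}\right)^{1/3} \label{AS}
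\end{eqnarray}
The answer to \textbf{Q.2} is
\begin{eqnarray}
\frac1n\leqslant\min_sV_n^H(s)=\frac{1+o(1)}{n} \label{MH}\\
\min_sV_l^S(s)=\frac{\pi^2}{4}+(|a_1'|+o(1))\left(\frac{2\ln2}{l}\right)^{2/3} \label{MS}
\end{eqnarray}
where $a_1'\approx-1.019$ is the first zero of $\mathrm{Ai}'$.

\section{The optimal relations for the $L_z-\varphi$ pair}
From now on $\hbar=1$, and atomic units are used for the atom. The symbol $\sim$ means that the ratio of the two sides tends to 1.

\subsection{Preliminary reductions}
Let $q$ denote the coordinates other than $\varphi$. Then
\begin{equation}\label{dec}
\Psi=\frac{1}{\sqrt{2\pi}}\sum_m\psi_m(q)\,e^{im\varphi}\;,\qquad\langle e^{ik\varphi}\rangle=\sum_m(\psi_{m+k},\psi_m)
\end{equation}
where the scalar product is taken over $q$. Let $\tilde\varphi$ be the representative of $\varphi$ in $(-\pi,\pi]$, and let $W(\varphi)$ be the squared distance from $\varphi$ to $\pi\mathbb{Z}$.

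\emph{Removal of the cut.} Rotations about the $z$ axis preserve the level and the distribution of $L_z$. The number $|\varphi-\langle\varphi\rangle|$ is at least the arc distance between $\varphi$ and $\langle\varphi\rangle$. Hence $(\Delta\varphi)^2\geqslant\langle\tilde\varphi^2\rangle$, the last mean being taken in a rotated state. Conversely $(\Delta\varphi)^2\leqslant\langle(\varphi-\pi)^2\rangle$, which is $\langle\tilde\varphi^2\rangle$ in another rotated state.

In $\mathcal{S}_l$ the parity is definite, so $p(\varphi+\pi)=p(\varphi)$. The average of $\tilde\varphi^2$ and of its translate by $\pi$ equals $\pi^2/4+W(\varphi-\pi/2)$. Therefore, with minima taken at fixed $s$,
\begin{equation}\label{red}
V(s)=\min\langle\tilde\varphi^2\rangle\;,\qquad V_l^S(s)=\frac{\pi^2}{4}+\min\langle W\rangle
\end{equation}
Averaging over rotations shows also that $V(s)\leqslant\pi^2/3$.

\emph{The circle bound.} The function $h=\sqrt p$ is the norm in $q$ of $e^{-i\langle L_z\rangle\varphi}\Psi$. The derivative of a norm is bounded by the norm of the derivative, so $\int h'^2d\varphi\leqslant s^2$. Inserting $h(\varphi)$ in (\ref{v}), or $h(\varphi/2)$ in the case of the sphere, gives
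\begin{equation}\label{circ}
V(s)\geqslant v(s)\;,\qquad V_l^S(s)\geqslant\frac{\pi^2}{4}+\frac14\,v(s/2)
\end{equation}

\emph{Adjustment of $s$.} Suppose that $\Psi$ has $\langle L_z\rangle=0$, $\Delta L_z=s'\leqslant s$, and no component with $|m|=m_*$. Let $\Phi$ be a state in which $m=\pm m_*$ have probability $1/2$ each, rotated so that $\langle\tilde\varphi^2\rangle_\Phi\leqslant\pi^2/3$. Both states $\sqrt{1-\tau}\,\Psi\pm\sqrt\tau\,\Phi$ have $\Delta L_z=s$ when
\begin{equation}\label{tau}
\tau=\frac{s^2-s'^2}{m_*^2-s'^2}\leqslant\frac{s^2}{m_*^2}
\end{equation}
For one of the signs the cross term in $\langle\tilde\varphi^2\rangle$ is not positive. The same argument applies to $W$, whose average over the circle is $\pi^2/12$. Thus
\begin{equation}\label{mix}
V(s)\leqslant\langle\tilde\varphi^2\rangle_\Psi+\frac{\pi^2}{3}\,\tau\;,\qquad V_l^S(s)-\frac{\pi^2}{4}\leqslant\langle W\rangle_\Psi+\frac{\pi^2}{12}\,\tau
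\end{equation}

\emph{The functions $v$ and $\mathcal{E}$.} The integral $\int h'^2$ is convex as a functional of $h^2$. So $v$ and $\mathcal{E}$ are convex and non-increasing functions of the squares of their arguments, and they are continuous for positive arguments. Also $v(s)\to v(0)=\pi^2/3$ as $s\to0$. One has $v(s)\geqslant1/(1+4s^2)$, which is rederived below. Together with truncated Gaussian trial functions this gives $v(s)\sim1/(4s^2)$ as $s\to\infty$.

Heisenberg's inequality and a Gaussian trial function give $0\leqslant\mathcal{A}(\sigma)\leqslant\sigma$. The ground state of $-d^2/dx^2+|x|$ is $\mathrm{Ai}(|x|+a_1')$, with energy $|a_1'|$. Hence $\mathcal{E}(\sigma)=|a_1'|$ once $\sigma$ exceeds the width $\sigma_*$ of that state. In particular $\mathcal{A}$ is bounded, and we put $\mathcal{E}(\infty)=|a_1'|$.

Let $E_0(\lambda)$ be the ground energy of $-d^2/dx^2+|x|+\lambda x^2$. A supporting line of the convex function $\sigma^2\mapsto\mathcal{E}$ shows that for each $0<\sigma<\infty$ there is $\lambda\geqslant0$ with
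\begin{equation}\label{supp}
E_0(\lambda)\geqslant\mathcal{E}(\sigma)+\lambda\sigma^2
\end{equation}
For positive arguments, near-minimisers of (\ref{v}) can be taken to be trigonometric polynomials. Those of (\ref{E}) can be taken smooth, compactly supported and, by symmetric rearrangement \cite{LL}, even. By continuity the last constraint may be taken strict in both cases.

\subsection{The operator-based approach}
Suppose that for some integer $k\geqslant1$ and some $N\geqslant m_*+k/2$ one has
\begin{equation}\label{hyp}
|(\psi_{m+k},\psi_m)|\leqslant\kappa_m\|\psi_{m+k}\|\,\|\psi_m\|\;,\qquad\kappa_m^2=1-\frac{(m+k/2)^2}{N^2}
\end{equation}
whenever $m$ and $m+k$ lie in $[-m_*,m_*]$. On the span of orthonormal vectors $|m\rangle$, $|m|\leqslant m_*$, define $\hat m|m\rangle=m|m\rangle$ and $\hat U|m\rangle=\kappa_m|m+k\rangle$. Here $\hat U|m\rangle=0$ if $m+k>m_*$. Write $\hat U=\hat X+i\hat Y$ with $\hat X$ and $\hat Y$ Hermitian. Then
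\begin{equation}
\fl [\hat m,\hat Y]=-ik\hat X\;,\qquad\hat X^2+\hat Y^2=\frac12(\hat U^\dagger\hat U+\hat U\hat U^\dagger)\leqslant1-\frac{\hat m^2+k^2/4}{N^2}
\end{equation}
Take means in the unit vector $\sum_m\|\psi_m\|\,|m\rangle$, in which $\Delta m=s$. By (\ref{dec}), $R_k=|\langle e^{ik\varphi}\rangle|\leqslant\langle X\rangle$. Robertson's inequality for these finite matrices gives $k^2\langle X\rangle^2\leqslant4s^2\langle Y^2\rangle$. Adding $4s^2\langle X\rangle^2\leqslant4s^2\langle X^2\rangle$, we find
\[
(k^2+4s^2)R_k^2\leqslant4s^2\left(1-\frac{s^2+k^2/4}{N^2}\right)
\]
that is,
\begin{equation}\label{main}
1-R_k^2\geqslant\frac{k^2}{k^2+4s^2}+\frac{s^2}{N^2}
\end{equation}
Moreover $\langle\tilde\varphi^2\rangle\geqslant2(1-R_1)\geqslant1-R_1^2$ and $\langle W\rangle\geqslant\langle\sin^2\varphi\rangle\geqslant(1-R_2^2)/4$. For $N=\infty$ and $k=1$ this is the classical derivation of (\ref{k2}) \cite{CN,Hol}. The gain comes from a finite $N$.

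\emph{The atom.} Use cylindrical coordinates $(\rho,\varphi,z)$. Let $\Phi=u\,e^{im\varphi}/\sqrt{2\pi}$ and $\Phi'=u'e^{i(m+1)\varphi}/\sqrt{2\pi}$ be normalised states of $\mathcal{H}_n$. The operator $\partial_x+i\partial_y=-[\hat H,x+iy]$ has no matrix elements inside a level. It acts on $u$ as $\mathcal{D}=\partial_\rho-m/\rho$, so $(u',\mathcal{D}u)=0$.

Put $\nu=m+1/2$. An integration by parts with the weight $\rho\,d\rho\,dz$ gives $\mathrm{Re}\,(u,\mathcal{D}u)=-\nu\langle1/\rho\rangle_\Phi$. The virial theorem gives
\[
\langle1/\rho\rangle_\Phi\geqslant\langle1/r\rangle_\Phi=\frac1{n^2}\;,\qquad\|\mathcal{D}u\|^2=\langle p_x^2+p_y^2\rangle_\Phi\leqslant\frac1{n^2}
\]
Consequently
\begin{equation}\label{ov}
|(u',u)|^2=|(u',u+\nu\mathcal{D}u)|^2\leqslant\|u+\nu\mathcal{D}u\|^2\leqslant1-\frac{\nu^2}{n^2}
\end{equation}
This is (\ref{hyp}) with $k=1$ and $N=n$, and (\ref{RH}) follows. The right-hand side of (\ref{main}) is then at least $1/n-1/(4n^2)$. Hence $R_1\leqslant1-1/(2n)$ and $\langle\tilde\varphi^2\rangle\geqslant1/n$.

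\emph{The sphere.} Here $\psi_m=c_mu_m$, where $u_m$ is a normalised associated Legendre function. With the signs chosen in Appendix A, the overlaps $\gamma_{mm'}=(u_m,u_{m'})$ vanish for odd $m'-m$. For even $m'-m$ they are
\begin{equation}\label{gam}
\gamma_{mm'}=\left[\frac{(l-m)!\,(l+m)!}{(l-m')!\,(l+m')!}\right]^{1/2}\;,\qquad|m|\leqslant|m'|
\end{equation}
In particular, with $j=|m+1|$,
\begin{equation}\label{gam2}
\gamma_{m,m+2}^2=\frac{(l-j)(l-j+1)}{(l+j)(l+j+1)}\leqslant1-\frac{j}{l+1}\leqslant1-\frac{j^2}{(l+1)^2}
\end{equation}
This is (\ref{hyp}) with $k=2$ and $N=l+1$, and (\ref{RS}) follows.

We have obtained the first mathematical findings (\textbf{MF}):
\begin{itemize}
\item \textbf{MF.1}: Every state of $\mathcal{H}_n$ satisfies (\ref{RH}) and $\Delta\varphi\geqslant n^{-1/2}$.
\item \textbf{MF.2}: Every state of $\mathcal{S}_l$ satisfies (\ref{RS}).
\end{itemize}

\subsection{The Fourier approach for the sphere}
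Fix a small $\epsilon>0$. The function $W/\sin^2\varphi$ is continuous, positive, even and $\pi$-periodic. Approximating it uniformly, we obtain a trigonometric polynomial
\begin{equation}
f=\sum_{k=1}^K f_k\,(1-\cos2k\varphi)\;,\qquad|f-W|\leqslant\epsilon W
\end{equation}
The constants in the $O$ symbols may depend on $f$, and later on a fixed $\lambda$, but not on $l$ or on the state. For a vector $c=(c_m)$, not necessarily normalised and extended by zero for $|m|>l$, we have
\begin{equation}\label{Q}
Q(c)=(\Psi,f\Psi)=\sum_kf_k\Big[\|c\|^2-\sum_m\gamma_{m,m+2k}\,\mathrm{Re}\,c_{m+2k}^*c_m\Big]
\end{equation}
Put $\hat c=(2\pi)^{-1/2}\sum_mc_me^{im\varphi}$. Replacing every $\gamma$ by 1 turns $Q$ into $Q_0(c)=\int f|\hat c|^2d\varphi$. For a real number $m_0$ we also define
\begin{eqnarray*}
\fl D=\int\sin^2\varphi\,|\hat c|^2d\varphi=\frac14\sum_m|c_{m+2}-c_m|^2\;,\qquad P=\frac1{b^3}\sum_m|m|\,|c_m|^2\\
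\fl B=\frac{\pi^2}{12\,l^2}\sum_mm^2|c_m|^2\;,\qquad Z=\sum_m(m-m_0)^2|c_m|^2
\end{eqnarray*}

By (\ref{gam}), $\gamma_{m,m+2k}$ is a product of $k$ overlaps of the type (\ref{gam2}) when $m$ and $m+2k$ do not have opposite signs. Otherwise $|m|<2k$ and the overlap is $1+O(1/l)$. So, uniformly for $m$ and $m+2k$ in $[-l,l]$,
\begin{equation}\label{symb}
\gamma_{m,m+2k}=r(|m|/l)^k+O(1/l)\;,\qquad r(\mu)=\frac{1-\mu}{1+\mu}
\end{equation}

\emph{Small values of $m$.} Let $M=l^{5/6}$, and let $c$ be supported in $|m|\leqslant2M$. In $Q-Q_0$ we insert
\begin{eqnarray*}
1-\gamma_{m,m+2k}=2k|m|/l+O(1/l+m^2/l^2)\\
2\,\mathrm{Re}\,c_{m+2k}^*c_m=|c_m|^2+|c_{m+2k}|^2-|c_{m+2k}-c_m|^2
\end{eqnarray*}
and use $\sum_m|c_{m+2k}-c_m|^2\leqslant4k^2D$. The main term is $(\sum_k2kf_k)\sum_m|m||c_m|^2/l$. Fej\'er's integral and an elementary integral give
\[
\sum_k2kf_k=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{f}{\sin^2\varphi}\,d\varphi\;,\qquad\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\varphi^2}{\sin^2\varphi}\,d\varphi=2\ln2
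\]
Hence, for some $|\eta|\leqslant\epsilon$,
\begin{equation}\label{inner}
Q=Q_0+(1+\eta)P+O\left(l^{-1}\|c\|^2+l^{-1/6}(P+D)\right)
\end{equation}

Next fix $\lambda\geqslant0$ and put $T=b^2(D+P)+\lambda b^{-2}Z$. Even and odd $m$ are uncoupled in $T$, so consider one parity. Let $F$ be the piecewise linear function with nodal values $F(m/b)=c_m\sqrt{b/2}$. Then $\int|F'|^2=b^2D$ and $\int|F|^2=\|c\|^2-2D/3$.

On each cell, $|F|^2$ lies below the linear interpolation of its nodal values. Within a distance $2/b$ of a node, the potential $w(x)=|x|+\lambda(x-m_0/b)^2$ is at most $(1+2/b)$ times its value at the node, plus $O(1/b)$. Therefore
\[
\int(|F'|^2+w|F|^2)\,dx\leqslant(1+2/b)\,T+O(1/b)\|c\|^2
\]
By symmetric rearrangement the left-hand side is at least $E_0(\lambda)\int|F|^2$. Since $D\leqslant T/b^2$, we get $T\geqslant(E_0(\lambda)-o(1))\|c\|^2$, uniformly in $m_0$.

Now $Q_0\geqslant(1-\epsilon)D$, $B=O(l^{-1/6})P$ and $1/l=o(b^{-2})$. Thus (\ref{inner}) yields, for large $l$,
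\begin{equation}\label{piece}
Q+\lambda b^{-4}Z\geqslant(1-2\epsilon)\left[b^{-2}E_0(\lambda)\|c\|^2+B\right]
\end{equation}

\emph{Large values of $m$.} We use the standard IMS localisation \cite{CFKS}. If real functions $\chi_j$ satisfy $\sum_j\chi_j^2=1$, then
\[
1-\sum_j\chi_j(m)\chi_j(m')=\frac12\sum_j[\chi_j(m)-\chi_j(m')]^2
\]
So for a smooth partition with bounded overlap, varying on a scale $L$,
\begin{equation}\label{ims}
Q(c)=\sum_jQ(\chi_jc)+O(L^{-2})\|c\|^2
\end{equation}
Take $L=l^{1/3}$ and supports of length $O(L)$. On each piece $c'=\chi_jc$ we replace $|m|/l$ by a constant $\mu\in[0,1]$. By (\ref{symb}) this changes $Q(c')$ and $B(c')$ by $O(L/l)\|c'\|^2$.

Let $\alpha$ be uniform on $(-\pi/2,\pi/2)$, let $\xi=\arctan(\mu\tan\alpha)$, and let a bar denote the mean over $\alpha$. For $\mu>0$ the variable $\tan\xi$ has a Cauchy law of scale $\mu$, so $\overline{e^{2ik\xi}}=r(\mu)^k$. The form with constant $\mu$ is therefore $\int\overline{f(\varphi+\xi)}\,|\hat c'|^2d\varphi$. The density of $\xi$ is a Poisson kernel, even and non-increasing in $|\xi|$. Also $|\xi|\geqslant\mu|\alpha|$, by concavity of the arctangent. Hence
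\[
\overline{W(\varphi+\xi)}\geqslant\overline{\xi^2}\geqslant\frac{\pi^2\mu^2}{12}
\]
which is trivially true for $\mu=0$ as well. Summing over the pieces gives, for every $c$,
\[
Q\geqslant(1-\epsilon)B-O(l^{-2/3})\|c\|^2
\]
If $c$ is supported in $|m|\geqslant M$, then $B\geqslant(\pi^2/12)\,l^{-1/3}\|c\|^2$. This dominates both $l^{-2/3}\|c\|^2$ and $b^{-2}\|c\|^2$. So (\ref{piece}) holds for such $c$ too.

\emph{The lower bound.} Split a normalised $c$ by (\ref{ims}) with $L=M$, into a part supported in $|m|\leqslant2M$ and a part supported in $|m|\geqslant M$. The error $O(M^{-2})$ is $o(b^{-2})$, while $B$, $Z$ and $\|c\|^2$ split exactly. Choose $m_0=\langle L_z\rangle$, so that $Z=s^2$, and note that $\sum m^2|c_m|^2\geqslant s^2$. Since $\epsilon$ is arbitrary, for each fixed $\lambda\geqslant0$ we obtain
\begin{equation}\label{lag}
\langle W\rangle+\lambda\,\frac{s^2}{b^4}\geqslant(1-o(1))\left[\frac{E_0(\lambda)}{b^2}+\frac{\pi^2s^2}{12\,l^2}\right]
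\end{equation}
uniformly over $\mathcal{S}_l$.

To prove (\ref{AS}) uniformly it suffices to treat sequences along which $s\to s_0$ and $s/b\to\sigma$, with limits in $[0,\infty]$. If $\sigma=0$, the bracket in (\ref{AS}) is $\sim v(s/2)/4$, and (\ref{circ}) gives the lower bound. If $\sigma>0$, the bracket is $\sim b^{-2}\mathcal{E}(\sigma)+\pi^2s^2/(12\,l^2)$. The lower bound then follows from (\ref{lag}), with $\lambda$ taken from (\ref{supp}) for finite $\sigma$ and with $\lambda=0$ for $\sigma=\infty$.

\emph{The upper bound.} For $s_0=0$ use $V\leqslant\pi^2/3$. Otherwise (\ref{tau}) and (\ref{mix}) supply the last term of (\ref{AS}). It remains to reach the other terms with states that have zero mean, $\Delta L_z\leqslant s$ and $|m|<l$.

If $0<s_0<\infty$, take $\hat c(\varphi)=h(2\varphi)$, where $h$ is a near-minimiser for $v(s_0/2)$. Finitely many even $m$ occur and their overlaps tend to 1. So $\langle W\rangle\to\frac14\int\varphi^2h^2d\varphi$.

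If $s_0=\infty$, take normalised $c_m\propto F(m/t)$ for even $m$, and $c_m=0$ for odd $m$. Here $F$ is real, even, smooth, normalised and of compact support, and $t\to\infty$ with $t=O(b)$. Riemann sums give
\[
(\Delta L_z)^2\sim t^2\int x^2F^2\;,\qquad D\sim t^{-2}\int F'^2\;,\qquad P\sim t\,b^{-3}\int|x|F^2
\]
Since $W-\sin^2\varphi=O(\sin^4\varphi)$ and the second differences of $c$ have squared norm $O(t^{-4})$, we have $Q_0\leqslant(1+\epsilon)D+O(t^{-4})$. By (\ref{inner}) and the arbitrariness of $\epsilon$,
\[
\langle W\rangle\leqslant(1+o(1))\left[\frac1{t^2}\int F'^2+\frac{t}{b^3}\int|x|F^2\right]
\]
For $\sigma=0$ choose $t=s$ and a nearly Gaussian $F$, with $\int x^2F^2<1$ and $\int F'^2$ close to $1/4$. For $\sigma>0$ choose $t=b$ and a near-minimiser for $\mathcal{E}(\sigma)$ with $\int x^2F^2<\sigma^2$. This completes the proof of (\ref{AS}). Minimising over $s$, with $\mathcal{E}\geqslant|a_1'|$ and $\mathcal{E}(\sigma_*)=|a_1'|$, gives (\ref{MS}).
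\begin{itemize}
\item \textbf{MF.3}: On the sphere the asymptotically optimal UR is (\ref{AS}), and the least angular variance is (\ref{MS}).
\end{itemize}

\subsection{The semiclassical approach for the atom}
We use three facts proved in Appendix B. First, $g(\mu)\sim\mu^2$ as $\mu\to0$. Second, $g$ is increasing and convex as a function of $\mu^2$. Third, on every Kepler orbit of energy $-1/2$ whose angular momentum has $z$-component $J\neq0$, the time average of $\tilde\varphi^2$ is at least $g(|J|)$.

It suffices to treat sequences with $s\to s_0\in[0,\infty]$ and $s/n\to\mu\in[0,1]$. The bracket in (\ref{AH}) tends to $v(s_0)$ if $s_0<\infty$, and to $g(\mu)$ if $\mu>0$. In the remaining case, $s_0=\infty$ and $\mu=0$, it is equivalent to
\begin{equation}
U=\frac1{4s^2}+\frac{s^2}{n^2}\geqslant\frac1n
\end{equation}

\emph{The lower bound.} For $\mu=0$ it is given by (\ref{circ}) and (\ref{RH}). Let $\mu>0$. After the scaling $\mathbf{r}=n^2\mathbf{x}$, the states of $\mathcal{H}_n$ are Coulomb eigenfunctions of energy $-1/2$ with Planck constant $1/n$. We use the following known result (see \cite{Lohr2}, and \cite{Zw} for the general theory). Any sequence of such normalised eigenfunctions with $n\to\infty$ has a subsequence whose Wigner functions converge, on compactly supported smooth symbols, to a probability measure $\omega$ on the classical energy surface. On the non-collision orbits $\omega$ is invariant under the Kepler flow.

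No mass is lost in this limit, and $|L_z/n|\leqslant1$ on the level. Inserting a phase-space cutoff therefore shows that the position distributions converge weakly and that $\int J^2d\omega=\lim\langle L_z^2\rangle/n^2\geqslant\mu^2$. The function $\tilde\varphi^2$, set equal to zero on the $z$ axis, is lower semicontinuous. Orbits with $J\neq0$ are non-collision orbits of period $2\pi$, and $g(0)=0$. So invariance and Jensen's inequality give
\begin{equation}
\liminf\langle\tilde\varphi^2\rangle\geqslant\int\tilde\varphi^2d\omega\geqslant\int g(|J|)\,d\omega\geqslant g(\mu)
\end{equation}

\emph{The upper bound.} For $s_0=0$ or $\mu=1$ use $V\leqslant\pi^2/3$. Otherwise take a real normalised function $G$ on the unit sphere, with components $G_l$ of degree $l$, and put
\begin{equation}\label{trial}
\Psi=\sum_{l\leqslant n-2}R_{nl}(r)\,G_l
\end{equation}
This function is real, so $\langle L_z\rangle=0$, and it has no component with $|m|=n-1$. By Appendix A the radial overlaps, for $l\leqslant l'$, are
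\begin{equation}\label{Gam}
\fl \Gamma_{ll'}=(R_{nl},R_{nl'})=\left(1+\frac{\Lambda_{l'}-\Lambda_l}{2n}\right)\prod_{j=l+1}^{l'}\sqrt{\frac{n-j}{n+j}}\;,\qquad\Lambda_l=l(l+1)
\end{equation}
We denote the points of the unit sphere by $(x,y,z)$; the area element is $d\varphi\,dz$. There are three cases.

(i) $0<s_0<\infty$. Take $G=h(\varphi)A(z)$, with $h$ a near-minimiser for $v(s_0)$ and $A$ smooth, normalised and compactly supported in $(-1,1)$. Since $\Gamma_{0l}\to1$ for each fixed $l$, we have $\|\Psi-R_{n0}G\|\to0$. Hence $\langle\tilde\varphi^2\rangle\to\int\varphi^2h^2d\varphi$, and $\Delta L_z<s$ for large $n$. Now apply (\ref{mix}), in which $\tau\to0$.

(ii) $s_0=\infty$ and $\mu=0$. Let $t=(1-\epsilon)s$ and
\[
G=t^{1/2}A_1(t\tilde\varphi)\;n^{1/4}A_2(n^{1/2}z)
\]
Here $A_1$ and $A_2$ are fixed real, smooth, normalised functions of compact support, with $\int A_1'^2=1$ and $\int u^2A_1(u)^2du\leqslant1/4+\epsilon$. Put $S=t+\sqrt n$, so that $S=o(n)$ and $S^2/n^2\leqslant4U$.

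Derivatives of $G$ of order $j$ have norm $O(S^j)$. By interpolation, $\sum_l(l+1)^3\|G_l\|^2=O(S^3)$, and the same holds for $\partial_\varphi G/t$. The truncation in (\ref{trial}) is thus negligible: $\|\Psi\|\to1$ and $\Delta L_z\sim t$.

For a large enough constant $C_\epsilon$, the quadratic polynomial $f=(1+\epsilon)y^2+C_\epsilon(1-x)^2$ satisfies $f\geqslant\tilde\varphi^2$ on the sphere. It couples only degrees with $|l-l'|\leqslant2$. Set $\Gamma_{ll'}=0$ when an index exceeds $n-2$. For $|l-l'|\leqslant2$ we then have
\[
\Gamma_{ll'}=1-\frac{(\Lambda_{l'}-\Lambda_l)^2}{8n^2}+O\left(\frac{(l+1)^3}{n^3}\right)
\]
For $l\leqslant n/2$ this is the Taylor expansion of (\ref{Gam}), and for larger $l$ it is trivial. Let $\nabla^2$ be the Laplacian of the sphere. From $(\Psi,f\Psi)=\sum_{l,l'}\Gamma_{ll'}(G_l,fG_{l'})$ we obtain
\[
(\Psi,f\Psi)=(G,fG)-\frac{1}{8n^2}\,(G,[\nabla^2,[\nabla^2,f]]G)+O(S^3/n^3)
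\]
Integration by parts gives
\[
-(G,[\nabla^2,[\nabla^2,f]]G)=4\int\mathrm{Hess}f(\nabla G,\nabla G)-\int G^2\,\nabla^2\nabla^2f
\]
The support of $G$ shrinks to the point $(1,0,0)$, where $\mathrm{Hess}f=2(1+\epsilon)\,d\varphi^2$. So the last expression equals $8(1+\epsilon)t^2+o(S^2)$. Also $(G,fG)\leqslant(1+\epsilon)(1/4+\epsilon)t^{-2}+O(t^{-4}+n^{-2})$. Altogether
\[
\langle\tilde\varphi^2\rangle\leqslant(1+\epsilon)\left[\frac{1/4+\epsilon}{t^2}+\frac{t^2}{n^2}\right]+o(U)
\]
In (\ref{mix}) we have $\tau\leqslant3\epsilon s^2/n^2$ for large $n$. Since $\epsilon$ is arbitrary, $V_n^H(s)\leqslant(1+o(1))U$.

(iii) $0<\mu<1$. Fix $0<\mu'<\mu$, and let $\Theta_l$ be the normalised positive multiple of $(1-z^2)^{l/2}$. Take $G$ proportional to the sum of $\Theta_l(z)\cos l\varphi$ over $\mu'n\leqslant l\leqslant\mu'n+\sqrt n$. Then $\Delta L_z/n\to\mu'$. For fixed $k$ one has $(\Theta_l,\Theta_{l+k})\to1$, so (\ref{Gam}) gives
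\[
\langle e^{ik\varphi}\rangle\to(1+k\mu')\,\beta(\mu')^k\;,\qquad k\geqslant0
\]
The series $\tilde\varphi^2=\pi^2/3+4\sum_{k\geqslant1}(-1)^kk^{-2}\cos k\varphi$ now yields $\langle\tilde\varphi^2\rangle\to g(\mu')$. Apply (\ref{mix}) and let $\mu'\to\mu$.

This proves (\ref{AH}). Taking $s^2=n/2$ and using \textbf{MF.1} gives (\ref{MH}).
\begin{itemize}
\item \textbf{MF.4}: For the atom the asymptotically optimal UR is (\ref{AH}). The closed form (\ref{RH}) is asymptotically attained whenever $1\ll s\ll n$, and the constant 1 in $\Delta\varphi\geqslant n^{-1/2}$ cannot be increased.
\end{itemize}

\section{Concluding remarks}
The meaning of these findings is set out in the following remarks (\textbf{Rem.}):
\begin{itemize}
\item \textbf{Rem.1}: In the atom the circle curve $v(s)$ is asymptotically attainable only for $s\ll\sqrt n$. The optimal curve has its minimum at $s\sim\sqrt{n/2}$, and then rises to $\pi^2/3$. The bound $\Delta\varphi\geqslant\pi/(2n)$ given by (\ref{k4}) is replaced by one of the correct order, $n^{-1/2}$.

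\item \textbf{Rem.2}: On the sphere the term $\pi^2/4$ is due to parity. The excess over it is $\sim v(s/2)/4$ for $s\ll l^{1/3}$. It stays at the value given by (\ref{MS}) for $\sigma_*b\leqslant s\ll l^{2/3}$, and it is $\sim\pi^2s^2/(12\,l^2)$ for $s\gg l^{2/3}$. The same holds for any level of a central potential that contains a single multiplet.

\item \textbf{Rem.3}: In \cite{Dum} the validity of $\Delta L_z\Delta\varphi\geqslant\hbar/2$ for degenerate rotations was left dependent on the coefficients of the state. By (\ref{RS}) it holds on the sphere whenever $s\geqslant1/\pi$. By (\ref{RH}) it holds in the atom whenever $s\geqslant(n/4)^{1/3}$.

\item \textbf{Rem.4}: By (\ref{red}), the results also hold for Judge's cut-independent variance \cite{Jud}, which is the one used in \cite{BKW}. They hold for mixed states of the level as well. Indeed, the joint numerical range of three Hermitian matrices is convex in dimension at least three \cite{AP}. So some pure state has the same means of $L_z$, $L_z^2$ and $\tilde\varphi^2$ as a given mixed state.

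\item \textbf{Rem.5}: Airy functions are known in phase estimation, where a bound on $\langle|m|\rangle$ is imposed as a resource \cite{BHZW}. Here the cost proportional to $|m|$ comes from the geometry of the sphere. Hydrogen states concentrated on Kepler ellipses, as in case (iii), are also known \cite{GDB,Lohr1}, and so are non-stationary packets built from circular squeezed states \cite{BKT}. We claim as new the bounds for all states of a level and their sharpness.

\item \textbf{Rem.6}: Formulas (\ref{AH}) and (\ref{AS}) are asymptotic, and we have given no rate for the $o(1)$ terms. Relations (\ref{RH}) and (\ref{RS}) hold in every level, but they are not exact for finite $n$ and $l$. For finite $l$, (\ref{red}) and (\ref{gam}) reduce \textbf{Q.2} to the lowest eigenvalue of an explicit matrix. Its diagonal entries are $\pi^2/3$, and its other non-zero entries are $(-1)^k\gamma_{mm'}/(2k^2)$ for $|m-m'|=2k$. For $l=1$ this eigenvalue is $\pi^2/3-1/2$.
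\end{itemize}

\section*{Appendix A: Two overlap integrals}
Integrals of these kinds are classical (see \cite{SW,PS}). We derive the two that are needed.

For $0\leqslant m\leqslant l$ the Legendre function is proportional to $(1-z^2)^{m/2}\Pi_m(z)$. Here $\Pi_m$ is the monic orthogonal polynomial of degree $l-m$ for the weight $(1-z^2)^m$. Its squared norm $N_m$ equals $(l+m)!\,(l-m)!$ times a factor that depends only on $l$. Overlaps with odd $m'-m$ vanish by parity in $z$. For $m'=m+2k$, the polynomial $(1-z^2)^k\Pi_{m'}$ has degree $l-m$ and leading coefficient $(-1)^k$. Orthogonality gives
\[
\int_{-1}^1(1-z^2)^{m+k}\,\Pi_m\Pi_{m'}\,dz=(-1)^kN_m
\]
The choice $u_{\pm m}=(-1)^{\lfloor m/2\rfloor}N_m^{-1/2}(1-z^2)^{m/2}\Pi_m$ yields (\ref{gam}).

For the atom put $u=2r/n$ and take $R_{nl}$ to be a positive multiple of $u^le^{-u/2}\mathcal{L}_{n-l-1}^{2l+1}(u)$. The monic Laguerre polynomial $\mathcal{L}_j^a=u^j-j(j+a)u^{j-1}+\ldots$ has squared norm $j!\,(j+a)!$ for the weight $u^ae^{-u}$. For $l'\geqslant l$, comparison of the two leading coefficients shows that
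\[
u^{l'-l+1}\mathcal{L}_{n-l'-1}^{2l'+1}=\mathcal{L}_{n-l}^{2l+1}+(2n+\Lambda_{l'}-\Lambda_l)\,\mathcal{L}_{n-l-1}^{2l+1}+\ldots
\]
where the omitted terms have lower degree. Hence
\[
\fl \int_0^\infty u^{l+l'+2}e^{-u}\,\mathcal{L}_{n-l-1}^{2l+1}\,\mathcal{L}_{n-l'-1}^{2l'+1}\,du=(2n+\Lambda_{l'}-\Lambda_l)\,(n-l-1)!\,(n+l)!
\]
The case $l'=l$ gives the norms, and (\ref{Gam}) follows.

\section*{Appendix B: The azimuth on Kepler orbits}
Let $0<\mu\leqslant1$ and $e_0=\sqrt{1-\mu^2}$. Consider the orbit of energy $-1/2$ and angular momentum $\mu$ that lies in the $xy$ plane and has its aphelion at $\varphi=0$. Its time density in $\varphi$ is
\[
p_0(\varphi)=\frac{\mu^3}{2\pi(1-e_0\cos\varphi)^2}
\]
Differentiation of the Poisson kernel shows that the mean of $\cos k\varphi$ is $(1+k\mu)\beta^k$. Hence $\int\tilde\varphi^2p_0\,d\varphi=g(\mu)$.

Now take any orbit of the same energy with $|J|=\mu$. Its projection on the $xy$ plane winds once around the origin in the period $2\pi$, with $|\dot\varphi|=\mu/\rho^2$. Put $w=\mu^2/\rho$. The time density of $\varphi$ is $\mu^3/(2\pi w^2)$. Energy conservation gives $\dot\rho^2+\mu^2/\rho^2\leqslant2/r-1\leqslant2/\rho-1$, that is,
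\[
(dw/d\varphi)^2+(1-w)^2\leqslant e_0^2
\]
If $e_0=0$ the density is uniform and there is nothing to prove. Otherwise $w=1-e_0\cos\vartheta(\varphi)$, where $\vartheta$ takes values in $[0,\pi]$ and has Lipschitz constant at most 1. The density is then $p_0(\vartheta(\varphi))$.

Let $\vartheta^*$ be the even rearrangement of $\vartheta$ that is non-decreasing on $[0,\pi]$. It also has Lipschitz constant at most 1, because the $\delta$-neighbourhood of a non-empty sublevel set either covers the circle or has measure larger by at least $2\delta$. Since $p_0$ decreases on $[0,\pi]$, the passage to $p_1=p_0(\vartheta^*)$ does not increase the mean of $\tilde\varphi^2$.

The function $\vartheta^*(\varphi)-\varphi$ is non-increasing on $[0,\pi]$. So there is $\varphi_0$ such that $p_1\leqslant p_0$ for $|\varphi|<\varphi_0$ and $p_1\geqslant p_0$ for $\varphi_0<|\varphi|\leqslant\pi$. Both densities have mass 1, whence
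\[
\int\tilde\varphi^2p_1\,d\varphi-g(\mu)=\int(\tilde\varphi^2-\varphi_0^2)(p_1-p_0)\,d\varphi\geqslant0
\]
This proves the bound on the time average.

Finally $g(0)=0$, and differentiation of (\ref{g}) gives
\[
\fl 2\,\frac{dg}{d(\mu^2)}=\left(\frac1\beta-\beta^3\right)\frac{\ln(1+\beta)}{\beta}+\left(\beta^2-\beta+3+\frac1\beta-\frac4{1+\beta}\right)
\]
For $0<\beta\leqslant1$, the $\beta$-derivative of the first term is at most $-(\beta^{-2}+3\beta^2)\ln2<-1$. That of the second term is at most $2\beta-1\leqslant1$. Since $\beta$ decreases with $\mu$, the quantity $dg/d(\mu^2)$ increases with $\mu$, starting from the value 1 at $\mu=0$. This proves the other two facts used in Sec.~3.4.

\section*{List of abbreviations}
\begin{tabular}{ll}
\textbf{MF} & = mathematical finding \\
\textbf{Q} & = question \\
\textbf{Rem.} & = remark \\
\textbf{Shc} & = shortcoming \\
UR & = uncertainty relation(s)
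\end{tabular}

\end{document}
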